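\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\title[Directional discrepancy: Cantor sets of rotations]{Polynomial lower bounds for the directional discrepancy over Cantor sets of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11K38; Secondary 11L07, 28A80, 42B20}
\keywords{discrepancy, Cantor sets, bilinear exponential sums}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}

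\begin{document}

\begin{abstract}
We prove that any $N$ points in the unit square have discrepancy at least a fixed power of $N$ with respect to rectangles whose directions lie in a missing-digit Cantor set, provided that at most one digit in $500$ is missing. The same holds almost surely for a random $C^1$ perturbation of any set of directions of lower Minkowski dimension greater than $\sqrt2-1$. As a consequence, no $C^1$-invariant property of the set of directions decides whether the discrepancy is logarithmic or polynomial.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the discrepancy of planar point sets with respect to rectangles that may be rotated only through a fractal set of angles. For a nonempty set $\Omega\subset\R$, let $\cR_\Omega$ be the family of rectangles having a side whose angle with the $x$-axis belongs to $\Omega$. For a set $P$ of $N$ points in $[0,1]^2$ put
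\[
D(P,\cR_\Omega)=\sup_{R\in\cR_\Omega}\big|\#(P\cap R)-N\operatorname{vol}(R\cap[0,1]^2)\big|,
\qquad D(N,\cR_\Omega)=\inf_{\#P=N}D(P,\cR_\Omega).
\]
The following is known about the growth of the \emph{directional discrepancy} $D(N,\cR_\Omega)$.
\begin{itemize}
\item {\bf One direction.} The order is $\log N$. The lower bound is Schmidt's theorem \cite{Schmidt}.
\item {\bf All directions.} The order is $N^{1/4}$. The lower bound is due to Beck \cite{Beck}, and Smirnov \cite{Smirnov} has recently removed the factor $\sqrt{\log N}$ from Beck's upper bound.
\item {\bf An interval of directions.} Bilyk and Mastrianni \cite{BM} proved a lower bound of order $N^{1/5}$, building on work of Brandolini and Travaglini \cite{BT}. Beretti \cite{Beretti} showed that this exponent is sharp for the quadratic discrepancy when the interval is short.
\item {\bf Thin sets of directions.} Bilyk, Ma, Pipher and Spencer \cite{BMPS11,BMPS16} used rotated lattices to obtain upper bounds for lacunary sets and for sets of small Minkowski dimension.
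\end{itemize}

It was asked in \cite{BMPS11} how the geometry of $\Omega$ affects the discrepancy, and where logarithmic growth gives way to polynomial growth. In \cite{BM}, Cantor sets and sets of given dimension are singled out as cases in which lower bounds are lacking.

A classical construction shows why such bounds are delicate. For $B\subset(0,1)$ and $\beta_0\in B$, let $\Omega_B=\arctan B-\arctan\beta_0$, and rotate the lattice $N^{-1/2}\Z^2$ by $-\arctan\beta_0$. Its discrepancy for convex polygons with boundedly many sides, parallel or perpendicular to directions in $\Omega_B$, is controlled by the discrepancies of the sequences $(n\beta)$, $\beta\in B$; see \cite[\S4]{BMPS11}. Let $B_m$ be the set of irrationals in $(0,1)$ with all partial quotients at most $m$. By \cite[Ch.~2, Theorem 3.4]{KN} and Schmidt's theorem,
\begin{equation}\label{eq:bad}
D(N,\cR_{\Omega_{B_m}})\approx\log N\qquad\text{for each fixed }m,
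\end{equation}
although the Hausdorff dimension of $B_m$ tends to $1$ \cite{Jarnik}. Taking instead the numbers with $|\beta-a/q|\ge c\,q^{-2}\log^{-2}(2q)$ for all fractions $a/q$, one gets a set of rotations of \emph{positive measure} with discrepancy $O(\log^3N)$; see \cite[\S3]{BMPS11}. So no argument that uses only the dimension or the measure of $\Omega$ can give a polynomial lower bound.

Our main result is that a natural family of self-similar Cantor sets does force polynomial discrepancy on every point set. For an integer $b$ and a set of digits $\mathcal D\subset\{0,\dots,b-1\}$ write
\[
\mathcal C_{b,\mathcal D}=\Big\{\sum_{j\ge1}a_jb^{-j}:\ a_j\in\mathcal D\Big\}.
\]

\begin{theorem}\label{thm:cantor}
Suppose that $1\le b-\#\mathcal D\le b/500$. Let $0<\alpha\le1$, and let $\Omega$ contain the image of $\mathcal C_{b,\mathcal D}$ under a $C^{1,\alpha}$ map $\varphi:[0,1]\to\R$ with nonvanishing derivative, for instance a nonconstant affine map. Then
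\[
D(N,\cR_\Omega)\gtrsim N^{c},\qquad c=\frac{\alpha}{250\log b}.
\]
\end{theorem}

We know of no earlier polynomial lower bound for a self-similar Cantor set of rotations, or for any porous set. Theorem \ref{thm:cantor} comes from a general criterion, which we state in terms of slopes.

\begin{theorem}\label{thm:fourier}
Let $\Omega\subset[-\frac\pi4,\frac\pi4]$, and suppose that $\tan\Omega$ carries a probability measure $\mu$ with
\begin{equation}\label{eq:mu}
\int_{-R}^R|\widehat\mu(r)|^\kappa\,dr\lesssim R^\tau\quad\text{for all }R\ge1,\qquad\text{where }\ 1\le\kappa<2,\quad 0\le8\tau<2-\kappa.
\end{equation}
Then for every $\eps>0$,
\[
D(N,\cR_\Omega)\gtrsim N^{c(\kappa,\tau)-\eps},\qquad c(\kappa,\tau)=\frac{2-\kappa-8\tau}{17\kappa-2}.
\]
\end{theorem}

If the slopes form a Cantor set with a single missing digit, this gives an exponent tending to $1/15$ as the base grows (Remark \ref{rem:onedigit}). The number $8$ in \eqref{eq:mu} cannot be replaced by anything below $2$: Lebesgue measure on the positive measure example above satisfies the integral bound with $2\tau=2-\kappa$.

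Our last theorem shows that the behavior \eqref{eq:bad} is exceptional, and it needs no structure in $\Omega$. Fix a smooth function $\chi$ supported in $(-1,2)$ and equal to $1$ on $[0,1]$. Let $\xi_{j,i}$ be independent random variables with density $(1-|t|)_+$, and set
\begin{equation}\label{eq:random}
\varphi(\theta)=\theta+\eta\sum_{j\ge1}j^{-2}2^{-j}\sum_{i\in\Z}\xi_{j,i}\,\chi(2^j\theta-i).
\end{equation}
Then $\|\varphi-\mathrm{id}\|_{C^1}\le C\eta$. We take any $\eta>0$ with $C\eta\le1/10$, so that $\varphi$ is a $C^1$ diffeomorphism.

\begin{theorem}\label{thm:random}
Let $\Omega\subset[-\frac\pi4,\frac\pi4]$ have lower Minkowski dimension greater than $\sqrt2-1$. There is $c>0$ such that, almost surely,
\[
D(N,\cR_{\varphi(\Omega)})\ge N^c\qquad\text{for all large }N.
\]
\end{theorem}

This applies to a scaled copy of the middle-thirds Cantor set. It also applies to the sets in \eqref{eq:bad} for large $m$, which gives the following.

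\begin{corollary}\label{cor:main}
For every $d<1$ there are a compact set $\Omega$ of Hausdorff dimension greater than $d$, a constant $c>0$, and diffeomorphisms $\varphi$ arbitrarily $C^1$-close to the identity, such that
\[
D(N,\cR_\Omega)\approx\log N,\qquad D(N,\cR_{\varphi(\Omega)})\gtrsim N^c.
\]
\end{corollary}

Thus the threshold sought in \cite{BMPS11} cannot be described by dimension, porosity, Ahlfors regularity, or any other property preserved by $C^1$ diffeomorphisms.

The proofs start from one observation, made precise in \S\ref{sec:pairs}. If $P$ has small discrepancy in some direction, then too few \emph{pairs} of its points determine that direction to within about $1/N$. For an interval of directions one reaches a contradiction by averaging, since every pair has some direction. For a Cantor set the directions of the pairs could crowd into the gaps, and in \eqref{eq:bad} this is what happens. We rule this out in two ways. In \S\ref{sec:sums} we prove an exponential sum estimate, which shows that the slopes determined by an arbitrary well spaced set have no periodic bias at scale $1/N$. It yields Theorems \ref{thm:cantor} and \ref{thm:fourier} in \S\ref{sec:cantor}. In \S\ref{sec:random} we prove Theorem \ref{thm:random} by showing that the shortage of pairs is already witnessed by a very small part of $P$.

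We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The constant $C$ may depend on fixed data such as $\Omega,\mu,b,\varphi,\eta,\eps$, but never on a point set or on the parameters $N,M,D$. We put $e(t)=e^{2\pi it}$ and $\widehat\mu(r)=\int e(-rs)\,d\mu(s)$. The slope of a vector $z=(x,y)$ is $\sigma(z)=y/x$.

\section{Exponential sum techniques}\label{sec:sums}

Call a planar set \emph{$\rho$-spaced} if it has at most one point in each cell of some axis-parallel square grid of side $\rho$. Let $U=[1,4]\times[0,12]$.

\begin{proposition}\label{p:sum}
Let $0<\rho\le1/2$, and let $A,B\subset\R^2$ be $\rho$-spaced, with $A$ contained in a unit square. Let $a$ be a Lipschitz function supported in $U$ with $|a|,|\nabla a|\le1$. Then for $|r|\ge1/\rho$,
\[
\Big|\sum_{p\in A}\sum_{q\in B}a(q-p)\,e\big(r\sigma(q-p)\big)\Big|
\lesssim\rho^{-4}\log\frac1\rho\cdot\Big(\frac1{|r|}+|r|\rho^3+r^2\rho^5\Big)^{1/4}.
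\]
\end{proposition}

\begin{remark}
For sets of $n=\rho^{-2}$ points and $r\approx n$, this saves $n^{1/8}$ over the trivial bound, up to a logarithm. The bilinear phase $e(n\,p\cdot q)$ is identically $1$ on $\rho\Z^2\times\rho\Z^2$, so the saving has to come from the higher derivatives of $\sigma$. The proof combines Gallagher's form of the large sieve \cite{Gallagher} with a fourth moment computation.
\end{remark}

\begin{proof}[Proof of Proposition \ref{p:sum}]
We may assume that $r>0$. Note that $r^{-1}+r\rho^3\ge\rho^{3/2}$. In particular we may assume that $\rho$ is small, as otherwise the trivial bound suffices.

Put $\lambda=\rho^{1/2}$ and cover $A$ by $O(\rho^{-1})$ disjoint squares of side $\lambda$. Let $A'$ be the part of $A$ in one of them, so that $\#A'\lesssim\rho^{-1}$. Translating $A$ and $B$, we center this square at the origin. Set
\[
f(z)=\sum_{p\in A'}e\big(r\sigma(z-p)-r\sigma(z)\big).
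\]
Only $O(\rho^{-2})$ points $q$ matter. Replacing $a(q-p)$ by $a(q)$ and using H\"older's inequality, we see that $A'$ contributes at most a constant times
\[
\rho^{-3/2}\Big(\sum_{q\in B\cap U}|f(q)|^4\Big)^{1/4}+\rho^{-3}\lambda .
\]
Since $\lambda^4=\rho^2\le r^{-1}+r\rho^3$, it is enough to prove that
\begin{equation}\label{eq:fourth}
\sum_{q\in B\cap U}|f(q)|^4\lesssim\big(\rho^{-2}+r^2\rho\big)\big(\rho^{-2}+r^{-1}\rho^{-4}\big)\log^2\frac1\rho .
\end{equation}
Indeed, the product of the two brackets is $\rho^{-6}(\rho^2+r^{-1}+r\rho^3+r^2\rho^5)$.

\smallskip
\emph{From the sum to an integral.} Let $h=\min(\rho,(r\lambda)^{-1})$, and let $Q_q$ be the square of side $h$ centered at $q$. These squares have bounded overlap. The fundamental theorem of calculus in each variable gives
\[
|f(q)|^4\lesssim h^{-2}\sum_{\nu\in\{0,1\}^2}\int_{Q_q}\big|h^{|\nu|}\partial^\nu f\big|^4 .
\]
On $U'=[\frac12,5]\times[-1,13]$ every derivative of $\sigma(z-p)-\sigma(z)$ is $O(\lambda)$, and $hr\lambda\le1$. Hence $h^{|\nu|}\partial^\nu f$ is a sum of the same exponentials as $f$, with amplitudes bounded in every $C^k(U')$. Insert a smooth cutoff supported in $U'$ and expand the fourth power. We obtain, for each quadruple $p_1,\dots,p_4\in A'$, an integral
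\[
\mathcal I=\int \Gamma(z)\,e(r\Phi(z))\,dz,\qquad \Phi(z)=\sigma(z-p_1)+\sigma(z-p_2)-\sigma(z-p_3)-\sigma(z-p_4),
\]
where $\Gamma$ is supported in $U'$ and bounded in every $C^k$. As $h^{-2}\le\rho^{-2}+r^2\rho$, \eqref{eq:fourth} will follow from
\begin{equation}\label{eq:quadruples}
\sum_{p_1,\dots,p_4\in A'}|\mathcal I|\lesssim\rho^{-2}+r^{-1}\rho^{-4}\log^2\frac1\rho .
\end{equation}

\smallskip
\emph{Three bounds for $\mathcal I$.} Write $u=p_1-p_3$, $v=p_2-p_3$, $g=p_3+p_4-p_1-p_2$ and $z'=z-p_3$. Then
\[
\Phi(z)=\int_0^1\partial_g\sigma(z'-u-v-tg)\,dt-\int_0^1\!\!\int_0^1\partial_u\partial_v\sigma(z'-tu-t'v)\,dt\,dt'.
\]
Since $\sigma_{yy}=0$, we have $\Phi=\sum_{j=1}^4c_j\Phi_j$ with
\[
c=(g_1,\ g_2,\ -u_1v_1,\ -u_1v_2-u_2v_1),
\]
where $\Phi_1,\dots,\Phi_4$ are averages of translates, by vectors of length $O(\lambda)$, of the functions
\begin{equation}\label{eq:model}
\sigma_x=-y/x^2,\qquad\sigma_y=1/x,\qquad\sigma_{xx}=2y/x^3,\qquad\sigma_{xy}=-1/x^2 .
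\end{equation}
So the $\Phi_j$ are within $O(\lambda)$ of these functions in every $C^k(U')$. Also $c_3,c_4=O(\rho)$.

First, suppose $|g|\ge C\rho$ with $C$ large. The Hessian of $\sigma$ has determinant $-x^{-4}$, so $|\nabla\Phi|\gtrsim|g|$ on $U'$, while all derivatives of $\Phi$ are $O(|g|)$. Integration by parts gives
\begin{equation}\label{eq:I1}
|\mathcal I|\lesssim(r|g|)^{-3}\qquad\text{if }|g|\ge C\rho.
\end{equation}

Second, $k(x)=\partial_y\Phi$ does not depend on $y$. With $c_*=|c_1|+|c_3|$, it equals $-c_1x^{-2}+2c_3x^{-3}$ up to an error $O(\lambda c_*)$ in $C^2$. The Wronskian of $x^{-2}$ and $x^{-3}$ does not vanish, so $|k|+|k'|\gtrsim c_*$. Since also $|k'|+|k''|\lesssim c_*$, the interval $[\frac12,5]$ splits into $O(1)$ intervals on each of which $|k|\gtrsim c_*$ or $|k'|\gtrsim c_*$. Integrating by parts twice in $y$, we get
\begin{equation}\label{eq:I2}
|\mathcal I|\lesssim\int_{1/2}^5\frac{dx}{(1+r|k(x)|)^2}\lesssim\frac1{rc_*}\le\frac1{r|u_1v_1|}.
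\end{equation}

Third, suppose that a linear combination of the functions \eqref{eq:model} has vanishing first and second derivatives at some point. Looking at $\partial_y$ and $\partial_x\partial_y$ shows that its first and third coefficients are zero. Then $\partial_x$ and $\partial_x^2$ show that the other two are zero. By compactness, $|\nabla\Phi|+|\nabla^2\Phi|\gtrsim|c|$ on $U'$, while all derivatives of $\Phi$ are $O(|c|)$. A partition of unity with $O(1)$ terms and van der Corput's lemma \cite[Ch.~VIII, Proposition 5]{Stein} give
\begin{equation}\label{eq:I3}
|\mathcal I|\lesssim\min\big(1,(r|c|)^{-1/2}\big)\le\min\big(1,(r|u_1v_2+u_2v_1|)^{-1/2}\big).
\end{equation}

\smallskip
\emph{Summation.} Given $p_1,p_2,p_3$, there are $O(j)$ points $p_4$ with $j\rho\le|g|<(j+1)\rho$. By \eqref{eq:I1} and $r\rho\ge1$, the quadruples with $|g|\ge C\rho$ contribute $O(\rho^{-3}(r\rho)^{-3})=O(r^{-1}\rho^{-4})$ to \eqref{eq:quadruples}.

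In the remaining quadruples, $p_1,p_2,p_3$ leave $O(1)$ choices for $p_4$. Put $m=\lambda/\rho=\rho^{-1/2}$. Then $\#A'\lesssim m^2$, and any strip of width $\rho$ contains $O(m)$ points of $A'$. By \eqref{eq:I2}, the quadruples with $|u_1|,|v_1|\ge\rho$ contribute at most a constant times
\[
\frac{m^2}{r}\Big(\sum_{1\le j\lesssim m}\frac m{j\rho}\Big)^2\lesssim r^{-1}\rho^{-4}\log^2\frac1\rho .
\]
By symmetry it remains to treat $|u_1|<\rho$. The terms with $|u|<2\rho$ contribute $O(m^4)$. For each $p_3$ and each $i\ge2$ there are $O(1)$ points $p_1$ with $|u_1|<\rho$ and $i\rho\le|u|<(i+1)\rho$. Moreover, $|u_1v_2+u_2v_1|$ is $|u|$ times the distance from $v$ to a line determined by $u$. Sorting $p_2$ by this distance and using \eqref{eq:I3}, we bound the contribution by a constant times
\[
m^4+m^2\sum_{1\le i\lesssim m}m\Big(1+\sum_{1\le j\lesssim m}(r\,ij\rho^2)^{-1/2}\Big)
\lesssim\rho^{-2}+r^{-1/2}\rho^{-3}\lesssim\rho^{-2}+r^{-1}\rho^{-4}.
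\]
This proves \eqref{eq:quadruples}.
\end{proof}

\section{From discrepancy to pairs of points}\label{sec:pairs}

It is convenient to replace rotations by shears. From now on $M$ is large, and
\begin{equation}\label{eq:MD}
1\le D\le M^{1/10},\qquad\rho=(D/M)^{1/2}.
\end{equation}
For intervals $I,J$ let $T_s(I,J)=\{(x,y):x\in I,\ y-sx\in J\}$.

\begin{definition}
Let $S\subset[1,2]$ be nonempty. A set $\Pi\subset[0,1)\times\R$, invariant under translation by $(0,1)$, is \emph{$(M,D,S)$-balanced} if
\[
\big|\#(\Pi\cap T_s(I,J))-M|I||J|\big|\le C_0D
\]
for all $s\in S$ and all intervals $I\subset[0,1)$ and $J$ with $|J|\le\rho$. Here $C_0$ is the absolute constant provided by the proof of Lemma \ref{l:transfer}.
\end{definition}

For such a set put $\Pi_0=\Pi\cap[0,1)^2$ and $\Pi_1=\Pi\cap([0,1)\times[0,4))$. Every square of side $\rho$ contains $O(D)$ points of $\Pi$, so $\Pi$ is a union of $O(D)$ sets that are $\rho$-spaced. Also $\#\Pi_0=M+O(D/\rho)$, so that $M/2\le\#\Pi_0\le2M$.

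The next lemma produces balanced sets. It also lets us magnify a short arc of directions.

\begin{lemma}\label{l:transfer}
There is an absolute constant $c_0>0$ with the following property. Let $P$ be a set of $N$ points with $D(P,\cR_\Omega)\le D$. Let $\theta_0\in\R$, $s_0\in[1,2]$, $0<\lambda\le4$ and $M\le c_0\lambda N$. Suppose that for each $s\in S$ there is $\theta\in\Omega$ with
\[
|\tan(\theta-\theta_0)-\lambda(s-s_0)|\le\lambda/M .
\]
Then an $(M,D,S)$-balanced set exists.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the rotation by $\theta_0$, and define
\[
L(x,y)=(\tfrac12,\tfrac12)+\Big(\frac M{\lambda N}\Big)^{1/2}\mathcal O\big(x,\lambda(y-s_0x)\big).
\]
This map has Jacobian $M/N$. If $c_0$ is small, it sends $[-100,100]^2$ into the unit square. Let $\Pi$ be the vertically periodic extension of $L^{-1}(P)\cap[0,1)^2$.

Given $s\in S$, take $\theta$ as in the statement. Put $m=\tan(\theta-\theta_0)$ and $s'=s_0+m/\lambda$, so that $|s'-s|\le1/M$. With $t=y-s'x$ we have $\lambda(y-s_0x)=mx+\lambda t$. It follows that $L$ maps every parallelogram
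\begin{equation}\label{eq:par}
\{t\in J,\ x+\gamma t\in I\},\qquad\gamma=\frac{\lambda m}{1+m^2}\in[-2,2],
\end{equation}
onto a rectangle in $\cR_\Omega$. If the parallelogram lies in $[-100,100]^2$, it therefore contains $M|I||J|+O(D)$ points of $L^{-1}(P)$. In particular, any square of side $\rho$ in $[-2,3]^2$ contains $O(M\rho^2+D)=O(D)$ such points.

Now let $I\subset[0,1)$ and $|J|\le3\rho$. Cut $T_{s'}(I,J)$ along the lines $y\in\Z$, and translate the $O(1)$ pieces into $[0,1)^2$. Since $\frac12\le s'\le3$, each piece differs from a parallelogram \eqref{eq:par} only inside $O(1)$ squares of side $\rho$ at its ends. Hence $\#(\Pi\cap T_{s'}(I,J))=M|I||J|+O(D)$. Finally, for $|J|\le\rho$ the set $T_s(I,J)$ lies between $T_{s'}(I,J^-)$ and $T_{s'}(I,J^+)$, where $J^\mp$ is $J$ shortened or lengthened by $1/M$ at each end. This adds $O(1)$ to the error.
\end{proof}

We now define a kernel that detects the shortage of pairs. Fix a smooth even function $\vartheta\ge0$ supported in $[-\frac12,\frac12]$ with $\int\vartheta^2=1$, and let $\Lambda=\vartheta*\vartheta$. Thus $0\le\Lambda\le\Lambda(0)=1$. For a large absolute constant $K$, set
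\begin{equation}\label{eq:param}
w=\frac{KD^2}M,\qquad w_1=KDw,\qquad X_0=\frac1{8KD^2},\qquad X_1=\frac{X_0}{KD}.
\end{equation}
By \eqref{eq:MD}, both $w_1/\rho$ and $\rho/X_1$ tend to $0$ as $M\to\infty$. Let $0\le\chi_0\le1$ be smooth, supported in $[0,3]$ and equal to $1$ on $[\frac12,\frac52]$. For $z=(x,y)$ define
\begin{gather*}
\psi(t)=\Lambda\Big(\frac tw\Big)-\frac w{w_1}\Lambda\Big(\frac t{w_1}\Big),\qquad
W(z)=\min\Big(1,\frac{(x-X_1)_+}{X_0}\Big)\chi_0\Big(\frac yx\Big),\\
H_s(z)=W(z)\,\psi(y-sx).
\end{gather*}
The function $\psi$ is even, has integral zero, is supported in $[-w_1,w_1]$, and satisfies $|\psi|\le1$. The weight $W$ is supported in $\{x\ge X_1,\ 0\le y\le3x\}$, with $0\le W\le1$ and $|\nabla W|\lesssim1/x$. Put
\begin{equation}\label{eq:G}
G(s)=\sum_{p\in\Pi_0}\sum_{q\in\Pi}H_s(q-p)=\sum_{p\in\Pi_0}\sum_{q\in\Pi_1}H_s(q-p).
\end{equation}
The next lemma rests on the same positivity as the Cassels--Montgomery lemma \cite{Montgomery} used in \cite{BT,BM}.

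\begin{lemma}\label{l:deficit}
If $\Pi$ is $(M,D,S)$-balanced, then $G(s)\le-M/12$ for every $s\in S$.
\end{lemma}

\begin{proof}
In this proof the implicit constants do not depend on $K$. Write $p=(x_p,y_p)$ and $t_p=y_p-sx_p$. All double sums run over $p\in\Pi_0$ and $q\in\Pi$. For an interval $I\subset[0,1)$, let $n_I$ be the number of $p\in\Pi_0$ with $x_p\in I$, and let
\[
V(I)=\sum_{x_p,x_q\in I}\psi(t_q-t_p).
\]

For $0<v\le\rho$ consider the $1$-periodic function
\[
Z_v(t)=\sum_{q\in\Pi,\ x_q\in I}\vartheta\Big(\frac{t_q-t}v\Big)-M|I|v\int\vartheta .
\]
Since $\Pi$ is balanced, partial summation gives $Z_v=O(D)$. Expanding the square,
\[
\frac1v\int_0^1Z_v^2\,dt=\sum_{x_p,x_q\in I}\Lambda\Big(\frac{t_q-t_p}v\Big)+v\Big(\int\vartheta\Big)^2\big(M^2|I|^2-2M|I|n_I\big).
\]
The last term is linear in $v$. Therefore
\begin{equation}\label{eq:Vupper}
V(I)=\frac1w\int_0^1Z_w^2\,dt-\frac w{w_1^2}\int_0^1Z_{w_1}^2\,dt\le\frac{CD^2}w=\frac{CM}K .
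\end{equation}
If $|I|\le X_0$, we get a lower bound by keeping only the terms $q=p$ from $\Lambda((t_q-t_p)/w)$:
\begin{equation}\label{eq:Vlower}
V(I)\ge n_I\Big(1-\frac w{w_1}(2MX_0w_1+C_0D)\Big)=n_I\Big(\frac34-\frac{C_0}K\Big)\ge\frac{n_I}2 .
\end{equation}

Partition $[0,1)$ by a randomly shifted grid of step $X_0$. Then $x_p$ and $x_q$ fall in the same interval with probability $(1-|x_q-x_p|/X_0)_+$. Sum \eqref{eq:Vlower} over the partition, take the expectation, and subtract the result from \eqref{eq:Vupper} with $I=[0,1)$. This gives
\[
\sum_{p,q}\min\Big(1,\frac{|x_q-x_p|}{X_0}\Big)\psi(t_q-t_p)\le\frac{CM}K-\frac M4 .
\]
Replace $|x_q-x_p|$ by $(|x_q-x_p|-X_1)_+$. The weight changes by at most $X_1/X_0$, and only when $|x_q-x_p|\le2X_0$. For each $p$, the sum of $|\psi(t_q-t_p)|$ over these $q$ is $O(MX_0w+D)=O(D)$. So the total change is $O(M/K)$, and the new sum is at most $-M/6$ if $K$ is large.

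By symmetry and periodicity, the pairs with $x_q>x_p$ give half of this sum. Each of them that contributes has $|\sigma(q-p)-s|\le w_1/X_1\le\frac12$, and hence $\chi_0(\sigma(q-p))=1$. This half is therefore $G(s)$.
\end{proof}

\section{Cantor sets of rotations}\label{sec:cantor}

We shall integrate Lemma \ref{l:deficit} against a measure on $S$ and estimate the result on the Fourier side. Proposition \ref{p:sum} will control $\widehat G$ pointwise. When $\kappa>1$ we also need an $L^2$ bound, which comes from incidence geometry.

\subsection{Incidences for well spaced sets}
We use the following theorem of Guth, Solomon and Wang.

\begin{theorem}[\cite{GSW}, Theorem 1.1]\label{thm:GSW}
Let $0<\delta\le\rho\le1$ and $\eps>0$. Let $\mathbb T$ be a family of $\approx\rho^{-2}$ rectangles of size $\delta\times1$ in the unit square, with $O(1)$ of them inside any $\rho\times1$ rectangle. If $m>\max(\delta^{1-\eps}\#\mathbb T,1)$, then the number of $\delta$-discs centered in $\delta\Z^2$ that meet at least $m$ members of $\mathbb T$ is $O_\eps(\delta^{-\eps}m^{-3}(\#\mathbb T)^2)$.
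\end{theorem}

Take $\delta=\rho^2$. For $A\subset[0,1]\times[0,4]$ put
\[
n_A(s,t)=\#\{p\in A:\ |y_p-sx_p-t|\le\delta\}.
\]
Suppose that $A$ is $\rho$-spaced, and add points if necessary so that $\#A\approx\rho^{-2}$. Consider the dual tubes $\{(s,t):-1\le s\le4,\ |y_p-sx_p-t|\le\delta\}$. Two of them lie in a common rectangle of width $\rho$ only if the corresponding points are within $O(\rho)$ of each other. So Theorem \ref{thm:GSW} applies after a rescaling by a constant. It shows that $\{n_A\ge m\}$ has area $O(\delta^{-\eps}m^{-3})$ in the strip $-1\le s\le 4$, for $m\ge C\delta^{-\eps}$. Summing over dyadic $m$ and renaming $\eps$, we get
\begin{equation}\label{eq:cube}
\int_{-1}^4\int_\R n_A(s,t)^3\,dt\,ds\lesssim\delta^{-\eps}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:fourier}}

\begin{lemma}\label{l:G}
Let $\Pi$ be $(M,D,S)$-balanced, and let $G$ be given by \eqref{eq:G}. For every $\eps>0$,
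\[
\|\widehat G\|_2\lesssim D^2M^{1+\eps},\qquad
\|\widehat G\|_\infty\lesssim D^2M^{1+\eps}(DM)^{-1/8},\qquad
\int_{|r|>M^{1+\eps}}|\widehat G(r)|\,dr\lesssim1 .
\]
\end{lemma}

\begin{proof}
The function $G$ is smooth and supported in $[-1,4]$. Let $\delta=\rho^2=D/M$ and $n=n_{\Pi_1}$. Let $E_v(s)$ count the pairs $p,q\in\Pi_1$ with $|(y_q-y_p)-s(x_q-x_p)|\le v$. For $v\ge\delta$, dividing the $t$-axis into intervals of length $\delta$ and applying Cauchy--Schwarz gives $E_v(s)\lesssim v\delta^{-2}\int n(s,t)^2\,dt$. Hence
\[
|G(s)|\le E_w(s)+\frac w{w_1}E_{w_1}(s)\lesssim\frac w{\delta^2}\Big(\int n\,dt\Big)^{1/2}\Big(\int n^3\,dt\Big)^{1/2}.
\]
Here $\int n\,dt\lesssim M\delta=D$. Since $\Pi_1$ is a union of $O(D)$ sets that are $\rho$-spaced, \eqref{eq:cube} yields
\[
\|G\|_2^2\lesssim w^2\delta^{-4}\cdot D\cdot D^3M^\eps=w^2M^{4+\eps}.
\]
As $wM\approx D^2$, this proves the first bound.

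For the other two, we compute
\begin{equation}\label{eq:Ghat}
\widehat G(r)=\sum_{p\in\Pi_0}\sum_{q\in\Pi_1}F(q-p)\,e\big(-r\sigma(q-p)\big),\qquad F(x,y)=\frac{W(x,y)}x\,\widehat\psi\Big(\frac rx\Big).
\end{equation}
We have $\widehat\psi(h)=w(\widehat\Lambda(wh)-\widehat\Lambda(w_1h))$, and $\widehat\Lambda$ is an even Schwartz function. So for any fixed $L\ge2$,
\begin{equation}\label{eq:omega}
|\widehat\psi(h)|+|h\widehat\psi\,'(h)|\lesssim w\,\omega(h),\qquad\omega(h)=\min\big(1,\ (w_1h)^2,\ |wh|^{-L}\big).
\end{equation}
In \eqref{eq:Ghat} we have $X_1\le x\le1$, and $w\ge1/M$. Thus $|\widehat G(r)|\lesssim M^3|r/M|^{-L}$, which gives the third bound when $L$ is large.

Now use a smooth dyadic partition of unity in $x$ to split $F$ into $O(\log M)$ pieces $F_X$. Each is supported in $X\le x\le4X$, where $X_1/4\le X\le1$. Put $h=|r|/X$. By \eqref{eq:omega}, the function $z\mapsto F_X(Xz)$ is supported in $U$, and both it and its gradient are $O(w\,\omega(h)/X)$. Split $\Pi_0$ and $\Pi_1$ each into $O(D)$ sets that are $\rho$-spaced, divide $[0,1)^2$ into $X^{-2}$ squares of side $X$, and dilate by $1/X$. We are left with $O(D^2X^{-2})$ sums as in Proposition \ref{p:sum}, with spacing $\rho/X$. The trivial bound for their total is a constant times
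\[
D^2X^{-2}\cdot\frac{w\,\omega(h)}X\cdot\Big(\frac X\rho\Big)^4=wM^2X\omega(h).
\]

If $h<1/\rho$, this suffices, because $\omega(h)\le(w_1/\rho)^2\lesssim D^5/M\le(DM)^{-1/8}$. If $h\ge1/\rho$, Proposition \ref{p:sum} applies and bounds the total by $O(wM^2\Theta\log M)$, where
\[
\Theta^4=\omega(h)^4\Big(\frac{X^3}h+X^2h\rho^3+Xh^2\rho^5\Big)\le w_1+\frac{\rho^3}w+\frac{\rho^5}{w^2}\lesssim(DM)^{-1/2}.
\]
In the last step we used $\rho^3/w\approx(DM)^{-1/2}$, $\rho^2\le w$ and $D^7\le M$. Summing over $X$ gives the second bound.
\end{proof}

\begin{proposition}\label{p:balanced}
Suppose that $S\subset[1,2]$ carries a probability measure $\mu$ satisfying \eqref{eq:mu}. If an $(M,D,S)$-balanced set exists, then $D\gtrsim M^{c(\kappa,\tau)-\eps}$ for every $\eps>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:deficit}, Parseval's formula, H\"older's inequality and Lemma \ref{l:G},
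\begin{align*}
\frac M{12}\le\Big|\int G\,d\mu\Big|
&\le\|\widehat G\|_\infty^{\frac2\kappa-1}\,\|\widehat G\|_2^{2-\frac2\kappa}\Big(\int_{|r|\le M^{1+\eps}}|\widehat\mu|^\kappa\,dr\Big)^{1/\kappa}+O(1)\\
&\lesssim D^2M^{1+2\eps}(DM)^{-\frac{2-\kappa}{8\kappa}}M^{\frac\tau\kappa}+1 .
\end{align*}
Dividing by $M$ and raising to the power $8\kappa$ gives $D^{17\kappa-2}\gtrsim M^{2-\kappa-8\tau-32\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Let $D=D(P,\cR_\Omega)$. Shrinking a rectangle onto a point of $P$ shows that $D\ge1$, so we may assume that $N$ is large. Put $M=c_0N$. If $D>M^{1/10}$ we are done, since $c(\kappa,\tau)\le1/15$. Otherwise apply Lemma \ref{l:transfer} with $\theta_0=0$, $s_0=\frac32$, $\lambda=2$ and $S=\frac32+\frac12\tan\Omega$. Condition \eqref{eq:mu} is preserved by affine maps, so Proposition \ref{p:balanced} finishes the proof.
\end{proof}

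\subsection{Proof of Theorem \ref{thm:cantor}}
Fourier norms of missing-digit measures were used to count rationals near Cantor sets by Yu \cite{Yu} and by Chow, Varj\'u and Yu \cite{CVY}. The digit-by-digit estimate below is of the same kind. An exponent close to $2$ lets us treat arbitrary sets of missing digits.

\begin{lemma}\label{l:digits}
Suppose that $1\le b-\#\mathcal D\le b/500$. Let $\mu$ be the law of $\sum_{j\ge1}a_jb^{-j}$, where the $a_j$ are independent and uniform in $\mathcal D$. Then \eqref{eq:mu} holds with
\[
\frac1\kappa=\frac12+\frac1{\log b},\qquad\tau=\frac{0.23\,\kappa}{\log b},
\]
and $c(\kappa,\tau)>1/(107\log b)$.
\end{lemma}

\begin{proof}
As $b\ge500$, we have $\frac32<\kappa<2$. Also $2-\kappa=2\kappa/\log b$. Hence $2-\kappa-8\tau=0.16\,\kappa/\log b$, which gives the last assertion.

Write $\#\mathcal D=(1-\zeta)b$, and let
\[
m_0(t)=\frac1b\sum_{0\le a<b}e(-at),\qquad m_1(t)=\frac1b\sum_{0\le a<b,\ a\notin\mathcal D}e(-at),\qquad m=\frac{m_0-m_1}{1-\zeta}.
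\]
Then $\widehat\mu(r)=\prod_{j\ge1}m(b^{-j}r)$ and $|m|\le1$. On $1$-periodic functions define
\[
\mathcal Lg(t)=\sum_{k=0}^{b-1}\Big|m\Big(\frac{t+k}b\Big)\Big|^\kappa g\Big(\frac{t+k}b\Big),
\qquad\text{so that}\qquad
\int_0^{b^n}|\widehat\mu|^\kappa\,dr\le\int_0^1\mathcal L^n1\,dt .
\]

Let $\sinc t=\sin(\pi t)/(\pi t)$ and $g(t)=\sum_{k\in\Z}|\sinc(t+k)|^\kappa$. Since $\sum_k\sinc^2(t+k)=1$, we have
\[
1\le g\le2+2\sum_{k\ge1}(\pi k)^{-3/2}<3 .
\]
The identity $|m_0(t/b)\sinc(t/b)|=|\sinc t|$ shows that
\[
\sum_{k=0}^{b-1}\Big|m_0\Big(\frac{t+k}b\Big)\Big|^\kappa g\Big(\frac{t+k}b\Big)=g(t).
\]
By orthogonality, $\sum_k|m_1((t+k)/b)|^2=\zeta$. By H\"older's inequality, the $\ell^\kappa$ norm of the same $b$ numbers is at most $b^{1/\kappa-1/2}\zeta^{1/2}\le2.72\,\zeta^{1/2}$. Minkowski's inequality and $\zeta\le1/500$ now give
\[
(\mathcal Lg)^{1/\kappa}\le\frac{g^{1/\kappa}+3^{2/3}\cdot2.72\,\zeta^{1/2}}{1-\zeta}\le1.256\,g^{1/\kappa}.
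\]
Since $\log1.256<0.23$, we have $\mathcal Lg\le b^\tau g$. Therefore $\mathcal L^n1\le\mathcal L^ng\le3b^{n\tau}$.
\end{proof}

\begin{remark}\label{rem:onedigit}
If one digit is missing, then $|m|\le2(|m_0|+1/b)$. So for $\kappa=1$ we have $\mathcal L1\le C\log b$ with $C$ absolute. Thus \eqref{eq:mu} holds, for large $b$, with $\kappa=1$ and $\tau=\log(C\log b)/\log b$, and $c(1,\tau)\to1/15$ as $b\to\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
Write $\mathcal C=\mathcal C_{b,\mathcal D}$. The reflected set $1-\mathcal C$ is of the same type, so we may assume that $\varphi'>0$. For large $N$ choose $n$ with $b^{-n}\approx N^{-1/(1+\alpha)}$. Let $x_0=\sum_{j\le n}a_jb^{-j}$ with all $a_j\in\mathcal D$, so that $x_0+b^{-n}\mathcal C\subset\mathcal C$. Put $\theta_0=\varphi(x_0)$ and $\lambda=\varphi'(x_0)b^{-n}$. For $x\in\mathcal C$,
\[
\tan\big(\varphi(x_0+b^{-n}x)-\theta_0\big)=\lambda x+O(\lambda^{1+\alpha}).
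\]
Let $M=c_1\lambda^{-\alpha}\approx N^{\alpha/(1+\alpha)}$. If the constant $c_1$ is small, the error above is at most $\lambda/M$, and $M\le c_0\lambda N$.

Let $D=D(P,\cR_\Omega)$. Either $D>M^{1/10}$, or Lemma \ref{l:transfer} applies with $s_0=1$ and $S=1+\mathcal C$. In the second case we use Lemma \ref{l:digits} and Proposition \ref{p:balanced}. In both cases
\[
D\gtrsim M^{1/(107\log b)}\gtrsim N^{\alpha/(250\log b)}.\qedhere
\]
\end{proof}

\section{Randomly perturbed sets of rotations}\label{sec:random}

At scale $1/M$, a set of dimension $d$ receives only about $M^d$ independent perturbations. This is too little randomness for a union bound over all sets of $M$ points. We take the union only over the part of the point set that lies in one small square. Passing to a small subset that retains the relevant information is a device familiar from the work of Katz and Trevisan \cite{KT} on locally decodable codes.

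\subsection{Choice of scales}
Let $\Omega$ be as in Theorem \ref{thm:random}. Let $k_j$ be the number of intervals $[i2^{-j},(i+1)2^{-j})$ that meet $\Omega$.

\begin{lemma}\label{l:scales}
There are $\beta,c_2\in(0,1)$ such that for every large integer $J$ one can find integers $j\in[c_2J,J]$ and $0\le l\le j/3$ with
\begin{equation}\label{eq:scales}
2^{j-2l}\le2^{-\beta j}k_j,\qquad 2^lk_l\le2^{-\beta j}k_j .
\end{equation}
\end{lemma}

\begin{proof}
Fix $d\in(\sqrt2-1,\frac12)$ below the lower Minkowski dimension of $\Omega$. Write $k_j=2^{jd_j}$, so that $d\le d_j\le2$ for large $j$. The condition $d>\sqrt2-1$ says exactly that
\[
\gamma=\frac{d(1+d)}{1-d}-1>0 .
\]
For small $\beta$ put $l(j)=\lceil(\frac{1-d}2+\beta)j\rceil$. For large $j$ the number $l=l(j)$ lies in $[j/4,j/3]$ and satisfies the first inequality in \eqref{eq:scales}. If the second fails, then $l(1+d_l)>j(d_j-\beta)$. Hence
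\[
d_l-d_j>\Big(\frac jl-1\Big)d-4\beta-1\ge\frac\gamma2,
\]
provided that $\beta$ is small and $j$ is large. This cannot happen more than $4/\gamma$ times in succession. So one of the first $O(1)$ terms of the sequence $J,l(J),l(l(J)),\dots$ is a suitable $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}}

\begin{proof}
Let $S=\frac32+\frac14\tan\varphi(\Omega)$, a random subset of $[1,2]$. Call $j$ \emph{good} if \eqref{eq:scales} holds for some $0\le l\le j/3$. For a large good $j$ fix such an $l$, and put
\[
D=2^{\beta j/100},\qquad M=2^jD^{12},\qquad a=\eta j^{-2}2^{-j},\qquad\lambda=2^{-l},\qquad n=M\lambda^2 .
\]
Then \eqref{eq:MD} holds, $M\le4^j$, and $w_1\le a\le\rho/10\le\lambda/10$. We claim that
\begin{equation}\label{eq:claim}
\text{outside an event of probability $O(1/D)$, there is no $(M,D,S)$-balanced set.}
\end{equation}

This implies the theorem. By the Borel--Cantelli lemma, almost surely the conclusion of \eqref{eq:claim} holds for all large good $j$. Given a large $N$, take the largest $J$ with $4^J\le c_0N$, and then take $j$ from Lemma \ref{l:scales}. Lemma \ref{l:transfer}, with $\theta_0=0$, $s_0=\frac32$ and $4$ in place of $\lambda$, shows that every set of $N$ points has discrepancy greater than $2^{\beta c_2J/100}\ge N^c$.

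\smallskip
\emph{Independent slopes.} Among the $k_j$ dyadic intervals meeting $\Omega$, select $k\ge k_j/3$ whose indices $i$ are congruent modulo $3$. Pick a point $\theta_i\in\Omega$ in each. By \eqref{eq:scales},
\begin{equation}\label{eq:small}
1\le n\lesssim D^{-88}k,\qquad\frac{k_l}{\lambda k}\lesssim D^{-100}.
\end{equation}
Condition on all the variables in \eqref{eq:random} except the $k$ selected $\xi_{j,i}$. All estimates below are uniform in this conditioning. We then have $\varphi(\theta_i)=\theta_i^0+a\xi_{j,i}$ with $\theta_i^0$ fixed. So the slopes
\[
s_i=\tfrac32+\tfrac14\tan\varphi(\theta_i)\in S
\]
are independent. Each $s_i$ lies within $a$ of the fixed number $s_i^0=\frac32+\frac14\tan\theta_i^0$, and has a density with Lipschitz constant $O(a^{-2})$. The numbers $s_i^0$ are covered by $k_l$ intervals of length $O(\lambda)$.

Let $z=(x,y)$ with $|x|\le1$. Then $H_{s_i}(z)=0$ unless $z$ lies in the fixed strip
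\[
\Sigma_i=\{(x,y):\ |y-s_i^0x|\le2a\}.
\]
Since $\psi$ has integral zero, it has a primitive that is $O(w)$ and is supported in $[-w_1,w_1]$. Integrating by parts against the density of $s_i$, we get
\begin{equation}\label{eq:mean}
|\mathbb E\,H_{s_i}(z)|\lesssim\frac{ww_1}{a^2X_1^2}\lesssim j^4D^{-13}.
\end{equation}

\smallskip
\emph{A small witness.} Let $\mathcal G$ be the set of points of $M^{-10}\Z^2$ in $[0,1)\times[0,4)$. Let $C_1$ be a large constant, and put $E=C_1D^{12}$. Call a multiset in $\mathcal G$ \emph{admissible} if it has at most $C_1D$ points in every square of side $\rho$, and at most $E$ points in every translate of every $\Sigma_i$. Call it a \emph{witness} if, in addition, it lies in a square of side $2\lambda$. A witness has $O(n)$ points. These notions do not depend on the selected $\xi_{j,i}$. For a witness $A$ put
\[
Y_A(q)=\sum_i\sum_{p\in A}H_{s_i}(q-p),\qquad Z_A=\max_{Q\text{ admissible}}\Big|\sum_{q\in Q}Y_A(q)\Big|.
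\]

Suppose that $\Pi$ is $(M,D,S)$-balanced. By Lemma \ref{l:deficit}, $\sum_iG(s_i)\le-kM/12$. Divide $[0,1)^2$ into $\lambda^{-2}$ squares of side $\lambda$. The points $p$ in one of these squares contribute at most $-kn/12$ to this sum. Round all coordinates down to $\mathcal G$. Let $A$ be the rounded set of these points $p$, and let $Q$ be the rounded $\Pi_1$.

The points whose roundings lie in a given translate of $\Sigma_i$ belong to one set $T_{s_i}([0,1),I)$ with $|I|\le8a$. There are at most $8aM+C_0D\le E$ of them. So $Q$ is admissible and $A$ is a witness. The kernels $H_{s_i}$ have Lipschitz constant $O(M)$, so rounding changes the sum by $O(kM^{-7})$. Consequently
\begin{equation}\label{eq:witness}
Z_A\ge kn/13\qquad\text{for some witness }A .
\end{equation}
It remains to show that \eqref{eq:witness} is unlikely.

\smallskip
\emph{The expectation of $Z_A$.} Fix a witness $A$, and let $b_i(q)=\#\{p\in A:\ q-p\in\Sigma_i\}$. For every admissible $Q$,
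\begin{equation}\label{eq:degrees}
b_i(q)\le E,\qquad\sum_{q\in Q}b_i(q)\le E\,\#A\lesssim En .
\end{equation}
By \eqref{eq:mean} and \eqref{eq:degrees},
\[
\sum_{q\in Q}|\mathbb E\,Y_A(q)|\lesssim j^4D^{-13}Ekn=o(kn)\qquad\text{as }j\to\infty .
\]
The variable $Y_A(q)$ is a sum of $k$ independent terms, the $i$th bounded by $b_i(q)$. Apply Hoeffding's inequality at each of the $O(M^{20})$ points of $\mathcal G$. With probability at least $1-1/M$,
\begin{equation}\label{eq:hoeffding}
|Y_A(q)-\mathbb E\,Y_A(q)|\lesssim\Big(\log M\sum_ib_i(q)^2\Big)^{1/2}\qquad\text{for all }q\in\mathcal G .
\end{equation}
Because $A$ lies in a square of side $2\lambda$, the points $q$ with some $b_i(q)\ne0$ lie in $k_l$ strips of width $O(\lambda)$. An admissible $Q$ has $O(k_lM\lambda)=O(k_ln/\lambda)$ points in these strips. By Cauchy--Schwarz, \eqref{eq:degrees} and \eqref{eq:small}, the sum of \eqref{eq:hoeffding} over $q\in Q$ is at most a constant times
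\[
\Big(\log M\cdot\frac{k_ln}\lambda\cdot E^2kn\Big)^{1/2}\lesssim E\,D^{-50}(\log M)^{1/2}\,kn=o(kn).
\]
This holds for all admissible $Q$ at once. When \eqref{eq:hoeffding} fails, we still have $Z_A\lesssim Ekn$, and $E/M\to0$. Hence $\mathbb E\,Z_A\le kn/26$ for large $j$.

\smallskip
\emph{The union bound.} By \eqref{eq:degrees}, changing one slope $s_i$ changes $Z_A$ by $O(En)$. The bounded differences inequality \cite{McD} says that a function of $k$ independent variables, which changes by at most $\Delta$ when one variable is changed, exceeds its mean by $t$ with probability at most $\exp(-2t^2/(k\Delta^2))$. Therefore
\[
\mathbb P(Z_A\ge kn/13)\le\exp(-c_3kD^{-24})
\]
for some constant $c_3>0$. By \eqref{eq:small}, the number of witnesses is at most
\[
\exp(O(n\log M))\le\exp(O(kD^{-88}\log M)),
\]
and $k\gtrsim D^{88}$. So for large $j$ the event \eqref{eq:witness} has probability at most $\exp(-c_3kD^{-24}/2)=O(1/D)$. This proves \eqref{eq:claim}.
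\end{proof}

Several questions remain open. We do not expect our exponents to be sharp, and we do not know whether a Cantor set as in Theorem \ref{thm:cantor} already forces the bound $N^{1/5}$ that holds for an interval. Condition \eqref{eq:mu} requires dimension greater than $7/8$. Thus the middle-thirds set itself is not covered, only its random perturbations. The results of B\'enard, He and Zhang \cite{BHZ} on Diophantine approximation in self-similar sets, which bear on the case of lattices, suggest that every self-similar set with more than one point should give polynomial discrepancy. It would also be interesting to know whether $\sqrt2-1$ can be replaced by $0$ in Theorem \ref{thm:random}.

\end{document}
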